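\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{stmt}{Statement $\mathrm{KH}(m)$}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\mdet}{\operatorname{det}_m}

\title{The Kauffman--Harary Conjecture for linear Alexander quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox colorings are the case $m=-1$ of colorings by the rule $z=my+(1-m)x$. We prove that the Kauffman--Harary Conjecture holds for a rational parameter $m\neq 0,1$ if and only if $m<0$, and we extend the positive half to prime links of composite determinant. On a diagram with $n$ crossings the conclusion also holds for $m\ge n^2/16+n+2$, and it can fail at $m=n^2/16+2$.
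\end{abstract}

\maketitle

\section{Introduction}

In 1999, Harary and Kauffman \cite{HK} conjectured that, on a reduced alternating diagram of a knot of prime determinant $p$, every non-trivial Fox $p$-coloring is {\it heterogeneous}: no two arcs share a color. Mattman and Solis \cite{MS} proved this, and Cheng \cite{Cheng} extended it to virtual knots. Asaeda, Przytycki, and Sikora \cite{APS} proposed a generalization to prime alternating links of any determinant, namely that each pair of arcs is distinguished by some Fox coloring. That was proved by Bakshi, Guo, Montoya-Vega, Mukherjee, and Przytycki \cite{BGMMP}.

These results concern one member of a family of coloring rules. Let $m=a/b\ne 0,1$ be a rational number in lowest terms, and let $N\geq 1$ be coprime to $ab$. An {\it $(N,m)$-coloring} of an oriented link diagram $\D$ labels the arcs with elements of $\Z/N$ so that
\begin{equation}\label{eq:rule}
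z=my+(1-m)x
\end{equation}
at each crossing. Here $x$ is the color of the over arc, and $y$ and $z$ are the colors of the under arcs on its right and left. These are the colorings by linear Alexander quandles, and $m=-1$ gives Fox colorings. A constant coloring is called {\it trivial}. Normalize the one-variable Alexander polynomial $\Delta(t)$ to be a polynomial with non-zero constant term. The {\it $m$-determinant} is the integer $\mdet \D=|b^{\deg\Delta}\Delta(m)|$. For each $m$, the conjecture has the following analogue.

\begin{stmt}
If $\D$ is a reduced alternating diagram of an oriented knot, and $\mdet\D$ is a prime $p$ not dividing $ab$, then every non-trivial $(p,m)$-coloring of $\D$ is heterogeneous.
\end{stmt}

The theorem of \cite{MS} is $\KH(-1)$. Kauffman and Lopes \cite{KL} considered integers $m>1$ and observed that the conclusion holds in some examples and fails in others. They asked what further conditions would ensure it, and whether it can depend on the reduced alternating diagram chosen for the knot. Abchir and Lamsifer \cite{AL} verified it for $(2,q)$ torus knots, and Asami \cite{Asami} proved a version over $\Z[t^{\pm1}]/(\Delta)$ for twist knots. We determine exactly when the statement is true.

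\begin{thm}\label{thm:range}
For rational $m\neq 0,1$, the statement $\KH(m)$ holds if and only if $m<0$. For each $m>0$, there are infinitely many counterexamples in which $p$ is smaller than the number of arcs.
\end{thm}

The positive half comes from a result that needs no prime determinant and also covers many positive $m$. A diagram is {\it prime} if it is connected, has at least two crossings, and no circle meeting it in two points has crossings on both sides. A reduced alternating diagram of a non-trivial, non-split prime link is prime.

\begin{thm}\label{thm:links}
Let $\D$ be a prime alternating diagram of an oriented link with $n$ crossings, of which $n_+$ are positive and $n_-$ negative. Suppose that $N=\mdet\D$ is coprime to $ab$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $m<0$;
\item[(ii)] $m\ge \frac14 n_+n_-+n+2$;
\item[(iii)] $n_+n_-=0$ and $m\geq 3$ is an integer.
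\end{enumerate}
Then any two arcs of $\D$ receive different colors in some $(N,m)$-coloring.
\end{thm}

The case $m=-1$ is the theorem of \cite{BGMMP}. The coprimality hypothesis is what makes \eqref{eq:rule} a quandle operation on $\Z/N$, and it cannot be avoided by changing the modulus. Condition (iii) cannot be extended to $m=2$. As for (ii), the conclusion can fail at $m=\frac14n_+n_-+2$ whenever $n_+$ and $n_-$ are positive and even. So, for $n$ divisible by $4$, the last integer $m$ at which an $n$-crossing diagram can fail lies between $n^2/16+2$ and $n^2/16+n+2$. We have not decided whether the term $n$ can be removed. Finally, we show that heterogeneity can depend on the diagram, which answers the second question of Kauffman and Lopes.

Here is an outline of the argument. In \cite{MS}, two arcs that cannot be distinguished give an integer ``pseudo coloring,'' and the arcs of largest color then split off as a summand. For general $m$ the pseudo coloring has entries only in $\Z[1/ab]$, and that argument does not apply. We work instead with weighted differences of colors, which we call currents, and regard them as rational functions of $t$. They are bounded by $1$ on the whole negative axis. This forces their numerators to be polynomials of degree at most $\deg\Delta$, and the unwanted denominators disappear. For large positive $m$, we compare the currents with their limits at infinity.

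Section 2 sets up the crossing matrix as the Laplacian of a weighted digraph. Section 3 contains the main result on currents, and Section 4 treats positive $m$. We construct the counterexamples in Section 5 and prove the theorems in Section 6.

\section{Preliminaries}

In this section we fix notation and prove two lemmas. See \cite{Lick} for background on Seifert matrices and the Alexander polynomial.

Let $\D$ be a connected, oriented, alternating diagram in $S^2$ with $n\geq 2$ crossings. Each arc passes over exactly one crossing, and we give the arc and the crossing the same name. As in \cite{MS}, let $G_\D$ be the projection of $\D$, with each edge directed from its under end to its over end. Thus an edge $e\colon u\to v$ is part of the arc $v$. Every vertex has two incoming and two outgoing edges. Hence $G_\D$ is strongly connected, and any set of vertices has as many edges entering it as leaving it.

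\begin{lemma}\label{lem:prime}
The diagram $\D$ is prime if and only if at least two edges enter every non-empty proper set of vertices of $G_\D$.
\end{lemma}

\begin{proof}
Such a set is entered by exactly one edge if and only if it is joined to its complement by exactly two edges. Since $G_\D$ has no bridges, a cut with two edges is minimal, so it is dual to a circle meeting $\D$ twice with crossings on both sides. Conversely, such a circle gives a cut with two edges.
\end{proof}

Give the regions of $\D$ an Alexander numbering, increasing by one when we cross the oriented link from left to right. The {\it index} of an edge is the number of the region on its left, with respect to the orientation of the link. The regions at a crossing have numbers $k-1,k,k+1,k$ for some $k$, which we call the {\it level} of the crossing. At such a crossing, the under edge to the right of the over arc has index $k$ and the one to the left has index $k-1$. The two over edges also have indices $k-1$ and $k$. The Seifert circles are therefore directed cycles of $G_\D$, each of constant index, and they partition the edges. A crossing of level $k$ lies on a {\it lower} circle, of index $k-1$, and an {\it upper} circle, of index $k$.

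The parity of the numbering is a checkerboard shading, and the oriented smoothing at a crossing of level $k$ merges the two regions numbered $k$. As $\D$ is alternating, it follows that two crossings have the same sign if and only if their levels have the same parity.

Put $s=-t$ and give an edge $e$ of index $k$ the weight $w_e=s^k$. The weights are {\it balanced}: at each vertex, the incoming and outgoing weights have the same sum. This is a rescaling of the weighted digraph used by Crowell \cite{Crowell}. Define the {\it crossing matrix} $C'=C'(s)$ by the first formula below; the second follows by balance.
\begin{equation}\label{eq:C}
(C'X)_u=\sum_{e\colon u\to v}w_e(X_u-X_v),\qquad
(C'^{\intercal}Y)_v=\sum_{e\colon u\to v}w_e(Y_v-Y_u).
\end{equation}
The rows and the columns of $C'$ sum to zero. At a crossing of level $k$, the row of $C'$ reads $s^{k-1}(ty+(1-t)x-z)$. So $C'$ is the Alexander matrix of the Wirtinger presentation with its rows multiplied by units, and the $(N,m)$-colorings form the kernel of $C'(-m)$ modulo $N$.

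Fix a crossing $j$, and let $C$ be the minor obtained by deleting row $j$ and column $j$. Then $\det C=\pm s^l\Delta(-s)$ for some integer $l$. We write $\delta_u$ for the standard basis vector at $u$.

\begin{lemma}\label{lem:columns}
For real $s>0$, we have $\det C(s)\neq0$. If $N=\mdet\D$ is coprime to $ab$, then $N\neq 0$, and each column of the adjugate of $C(-m)$, extended by $0$ at $j$, is an $(N,m)$-coloring.
\end{lemma}

\begin{proof}
Let $s>0$ and extend a vector in the kernel of $C$ by $0$ at $j$. Since the columns of $C'$ sum to zero, the result $X$ satisfies $C'X=0$. Each $X_u$ is then a weighted average of the values at the out-neighbors of $u$. By strong connectivity $X$ is constant, hence zero.

If $0$ is coprime to $ab$, then $m=-1$, where we have just seen that $N\ne0$. Finally, the extension $X$ of column $u$ of the adjugate satisfies $C'X=(\det C)(\delta_u-\delta_j)$, and $\det C(-m)$ is $N$ times a unit of $\Z[1/ab]$.
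\end{proof}

\section{The Main Result on Currents}

Let $i\neq j$ be crossings. Let $Y=Y(s)$ be row $i$ of $C^{-1}$, extended by $Y_j=0$. Whenever $s\ne0$ and $\det C(s)\ne0$, this is the unique solution of
\begin{equation}\label{eq:pseudo}
C'^{\intercal}Y=\delta_i-\delta_j,\qquad Y_j=0.
\end{equation}
It plays the role of the pseudo coloring of \cite{MS}. Define the {\it current} on an edge $e\colon u\to v$ by
\[
J_e(s)=w_e(Y_v-Y_u).
\]
By \eqref{eq:C}, the currents on the two edges entering $v$ have sum $(\delta_i-\delta_j)_v$. We will show that the currents $J_e(-m)$ are integers if no coloring distinguishes $i$ and $j$, and that this is impossible for $m<0$.

In an electrical network, a unit current sends at most one unit through any wire. We begin with a directed version of this fact.

\begin{lemma}\label{lem:cut}
Let a finite digraph have positive, balanced weights $w_e$. Let $Y$ be a real function on its vertices with $\sum_{e\colon u\to v}w_e(Y_v-Y_u)=(\delta_i-\delta_j)_v$ for all $v$. Then, for every real $c$,
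\begin{equation}\label{eq:cut}
\sum_{\substack{e\colon u\to v\\ Y_u<c\le Y_v}}w_e(c-Y_u)\le 1.
\end{equation}
Moreover, $w_e|Y_v-Y_u|\le1$ for every edge $e\colon u\to v$.
\end{lemma}

\begin{proof}
Let $S=\{v: Y_v\ge c\}$, and sum the hypothesis over $v\in S$. The right side is at most $1$. By balance, the left side is
\[
\sum_{\substack{e\colon u\to v\\ u\in S}}w_e(Y_u-c)-\sum_{\substack{e\colon u\to v\\ v\in S}}w_e(Y_u-c).
\]
Edges with both ends in $S$ cancel, edges leaving $S$ contribute non-negative terms, and edges entering $S$ give the sum in \eqref{eq:cut}. Taking $c=Y_v$ gives $w_e(Y_v-Y_u)\le1$. The other bound follows on replacing $Y$ by $-Y$ and exchanging $i$ and $j$.
\end{proof}

The second assertion of the next proposition is a weighted form of the largest-color argument of \cite{MS}. For undirected graphs, the corresponding fact is the injectivity of the Abel--Jacobi map of a $2$-edge-connected graph; see \cite{BN}.

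\begin{prop}\label{prop:negative}
Let $s>0$. Then $|J_e(s)|\le1$ for every edge $e$. If $\D$ is prime, the currents $J_e(s)$ are not all integers.
\end{prop}

\begin{proof}
The bound is Lemma~\ref{lem:cut}. By \eqref{eq:pseudo}, $Y$ is not constant, so the set where it takes its maximum $c$ is a proper subset. The edges entering this set carry positive currents, whose sum is at most $1$ by \eqref{eq:cut}. If $\D$ is prime, there are at least two such edges, and their currents lie strictly between $0$ and $1$.
\end{proof}

We can now prove the main result of this section. Note that $m$ may have either sign.

\begin{prop}\label{prop:integral}
Suppose that $N=\mdet\D$ is coprime to $ab$ and that every $(N,m)$-coloring gives $i$ and $j$ the same color. Then every current $J_e(-m)$ is an integer.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:columns}, every entry in row $i$ of the adjugate of $C(-m)$ is divisible by $N$ in $\Z[1/ab]$. Hence $Y(-m)$ has entries in $\Z[1/ab]$, and so $J_e(-m)\in\Z[1/ab]$.

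By Cramer's rule, $J_e(s)=f_e(s)/\Delta(-s)$ with $f_e\in\Z[s,s^{-1}]$. Proposition~\ref{prop:negative} gives $|f_e(s)|\le|\Delta(-s)|$ for all $s>0$. Letting $s\to0$ shows that $f_e$ is a polynomial, and letting $s\to\infty$ shows that its degree is at most $\nu=\deg\Delta$. Therefore
\[
J_e(-m)=\frac{b^\nu f_e(-m)}{b^\nu\Delta(m)}\in\frac1N\Z.
\]
Since $N$ is coprime to $ab$, we have $\frac1N\Z\cap\Z[1/ab]=\Z$.
\end{proof}

\section{Positive Values of $m$}

In this section we rule out integer currents under conditions (ii) and (iii) of Theorem~\ref{thm:links}. For (ii), we first describe currents in terms of Seifert circles.

The {\it Seifert graph} has a vertex for each Seifert circle and an edge for each crossing, directed from the lower circle to the upper one. The crossings on a circle of index $k$ lead to its left if they have level $k$, and to its right if they have level $k+1$. By the Jordan curve theorem, every simple cycle in the Seifert graph uses crossings of just one level. So the space of circulations on this graph is a direct sum $\bigoplus_k\cZ_k$, where $\cZ_k$ consists of the real functions on the crossings of level $k$ that sum to zero on each Seifert circle. The space $\cZ_k$ is spanned by {\it simple} vectors, coming from simple cycles. On each Seifert circle, a simple vector either vanishes or has just two non-zero entries, $1$ and $-1$.

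Let $F$ be a real function on the edges of $G_\D$ that sums to zero on each Seifert circle. On each circle choose a primitive $Z$ of $F$, so that $Z(v)-Z(u)=F_e$ for each edge $e\colon u\to v$ of that circle. Let $Z^-(v)$ and $Z^+(v)$ be the values at $v$ of the primitives on its lower and upper circles. For $y\in\cZ_k$, put
\[
P^{\pm}(y,F)=\sum_v y_vZ^{\pm}(v).
\]
These bilinear expressions do not depend on the choice of primitives.

\begin{lemma}\label{lem:criterion}
Let $s\neq0$. There is a function $Y$ with $F_e=w_e(Y_v-Y_u)$ for all $e\colon u\to v$ if and only if $F$ sums to zero on each Seifert circle and $sP^-(y,F)=P^+(y,F)$ for all $k$ and all $y\in\cZ_k$.
\end{lemma}

\begin{proof}
The weight is constant on each circle, so the zero sums are necessary. Given them, $Y$ must equal $s^{-k}Z$ plus a constant on each circle of index $k$. The constants can be chosen consistently if and only if the function $v\mapsto s^{-k}(sZ^-(v)-Z^+(v))$, where $k$ is the level of $v$, is a coboundary on the Seifert graph. This means that it is orthogonal to every circulation.
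\end{proof}

We will use two facts about a single circle on which $y$ and $F$ both sum to zero. First, the values of $Z$ lie in an interval of length $\frac12\sum|F_e|$, so
\begin{equation}\label{eq:area}
\Bigl|\sum y_vZ(v)\Bigr|\le\frac14\Bigl(\sum|y_v|\Bigr)\Bigl(\sum|F_e|\Bigr).
\end{equation}
Second, if $F_e=y_v$ for each edge $e\colon u\to v$ of the circle, then
\begin{equation}\label{eq:energy}
\sum y_vZ(v)=\sum_{e\colon u\to v}\bigl(Z(v)-Z(u)\bigr)Z(v)=\frac12\sum y_v^2.
\end{equation}

\begin{prop}\label{prop:large}
If $\D$ is prime, $m\ge\frac14n_+n_-+n+2$, and $\Delta(m)\ne0$, then the currents $J_e(-m)$ are not all integers.
\end{prop}

\begin{proof}
Suppose that $J=J(-m)$ is integral. By Proposition~\ref{prop:negative}, the rational functions $J_e(s)$ have limits $J_e^\infty\in[-1,1]$ as $s\to+\infty$. Both $J$ and $J^\infty$ sum to zero on each Seifert circle, and Lemma~\ref{lem:criterion} gives
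\begin{equation}\label{eq:PP}
mP^-(y,J)+P^+(y,J)=0,\qquad P^-(y,J^\infty)=0
\end{equation}
for all $k$ and $y\in\cZ_k$.

Put $\xi=J-J^\infty$. If $\xi=0$, then \eqref{eq:PP} shows that $P^-(y,J)$ and $P^+(y,J)$ always vanish. By Lemma~\ref{lem:criterion} with $s=1$, there is then a function whose differences are the $J_e$. After adding a constant it solves \eqref{eq:pseudo} at $s=1$. So $J(1)=J$ is integral, contrary to Proposition~\ref{prop:negative}. Hence $\xi\ne0$.

The values of $\xi$ on the two edges entering a crossing $v$ sum to zero. Let $\eta_v$ be its value on the lower edge, so that $-\eta_v$ is its value on the upper one. Since $\xi$ sums to zero on each circle, $\eta$ is a circulation on the Seifert graph. Let $\eta^k\in\cZ_k$ be its part of level $k$. Write $n_k$ for the number of crossings of level $k$, and set
\[
\ell_k=\sum_v|\eta^k_v|,\qquad E_k=\sum_v(\eta_v^k)^2.
\]
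Renumber the levels so that $\ell_1>0$ and $\ell_k=0$ for $k\le0$.

On the edges of index $k$, the function $\xi$ is given by $\eta^{k+1}-\eta^k$, evaluated at the head. There are at most $n$ such edges. Thus \eqref{eq:area} and \eqref{eq:energy} give
\begin{gather*}
P^-(\eta^k,J)=P^-(\eta^k,\xi)\ge \tfrac12E_k-\tfrac14\ell_k\ell_{k-1},\\
P^+(\eta^k,J)=P^+(\eta^k,\xi)+P^+(\eta^k,J^\infty)\ge-\tfrac12E_k-\tfrac14\ell_k\ell_{k+1}-\tfrac14\ell_kn.
\end{gather*}
Substituting in \eqref{eq:PP} and using $\ell_k^2\le n_kE_k$, we obtain
\begin{equation}\label{eq:upper}
2(m-1)\ell_k\le n_k(m\ell_{k-1}+\ell_{k+1}+n).
\end{equation}

Integrality gives an inequality in the other direction. As $P^-(\eta^1,J)\geq\frac12E_1>0$, there is a simple vector $y\in\cZ_1$ with $P^-(y,J)\ne0$. This number is an integer, so $|P^+(y,J)|\ge m$ by \eqref{eq:PP}. But each circle of index $1$ contributes to $P^+(y,J)$ at most one difference of two values of a primitive. So $|P^+(y,J)|$ is at most half the sum of $|J_e|$ over the edges of index $1$, and
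\begin{equation}\label{eq:lower}
2m\le\ell_1+\ell_2+n.
\end{equation}

It remains to show that \eqref{eq:upper} and \eqref{eq:lower} are incompatible. Let
\[
U=\ell_1+\frac{\ell_3}{m}+\frac{\ell_5}{m^2}+\cdots,\qquad
V=\ell_2+\frac{\ell_4}{m}+\frac{\ell_6}{m^2}+\cdots.
\]
Let $\alpha$ and $\beta$ be the numbers of crossings of odd and of even level, each divided by $2(m-1)$. Multiply \eqref{eq:upper} by the coefficient of $\ell_k$ in $U$ or $V$, and sum over odd and even $k\geq1$ separately. The result is
\[
U\le\alpha(V+n),\qquad V\le\beta(mU+n).
\]
Hence $(1-m\alpha\beta)(V+n)\le(1+\beta)n$. The parity of the level determines the sign of a crossing, so
\[
m\alpha\beta=\frac{m\,n_+n_-}{4(m-1)^2}\le\frac{n_+n_-}{4(m-2)}\le1-\frac{n}{m-2}<1-\frac nm .
\]
Therefore $V+n<(1+\beta)m$. Now \eqref{eq:lower} gives
\[
2m\le U+V+n\le(1+\alpha)(V+n)<(1+\alpha)(1+\beta)m.
\]
However, $\alpha+\beta=n/(2(m-1))<\frac12$, so $(1+\alpha)(1+\beta)<\frac{25}{16}<2$. This is a contradiction.
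\end{proof}

When all crossings have the same sign, there is a second digraph with positive weights. It is the one behind the random walk interpretation of the Burau representation; see \cite{LTW}.

\begin{prop}\label{prop:special}
If $\D$ is prime, $n_+n_-=0$, $m\ge3$ is an integer, and $\Delta(m)\ne0$, then the currents $J_e(-m)$ are not all integers.
\end{prop}

\begin{proof}
Since $\D$ is connected and its levels all have the same parity, there is only one level, which we take to be $1$. Let $\sigma v$ and $\tau v$ be the predecessors of $v$ on its lower and upper circles, so that $\sigma$ and $\tau$ are permutations of the crossings. With $Y=Y(-m)$, the currents entering $v$ are $Y_v-Y_{\sigma v}$ and $m(Y_{\tau v}-Y_v)$. Suppose they are all integers. Then $Y$ takes values in $\frac1m\Z$.

Form a digraph with a {\it heavy} edge $v\to\tau v$ of weight $m-1$ and a {\it light} edge $\sigma v\to\tau v$ of weight $1$, for each $v$. It is balanced, and
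\[
(m-1)(Y_{\tau v}-Y_v)+(Y_{\tau v}-Y_{\sigma v})=(\delta_i-\delta_j)_v=(\delta_{\tau i}-\delta_{\tau j})_{\tau v}.
\]
So Lemma~\ref{lem:cut} applies. Put $\theta=1-\frac1m>\frac12$. For $c\in\frac1m\Z$, every heavy edge appearing in \eqref{eq:cut} contributes at least $\theta$. The last assertion of the lemma gives $|Y_{\tau v}-Y_v|\le\frac1m$ for all $v$.

Let $h=\max Y$, $S=\{Y=h\}$, and $T=\{Y\ge h-\frac1m\}$. By \eqref{eq:cut} with $c=h$, at most one heavy edge enters $S$. The heavy edges are the reversed upper circles, so at most one upper edge of $G_\D$ enters $S$. By Lemma~\ref{lem:prime}, some lower edge $\sigma u\to u$ enters $S$. Its current is an integer, so $Y_{\sigma u}\le h-1$. Also $\tau u\in T$. Thus the light edge $\sigma u\to\tau u$ contributes at least $\theta$ to \eqref{eq:cut} with $c=h-\frac1m$.

It follows that no heavy edge enters $T$, so $T$ is a union of upper circles. If a lower edge $\sigma v\to v$ enters $T$, then $Y_{\sigma v}\le h-1$ and $\tau v\in T$, and the light edge $\sigma v\to\tau v$ also contributes at least $\theta$. This forces $v=u$. So exactly one edge of $G_\D$ enters $T$, contrary to Lemma~\ref{lem:prime}.
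\end{proof}

\section{Counterexamples}

We first describe a family of diagrams whose Alexander polynomials are easy to compute. Take an oriented circle in $S^2$, with disjoint chords inside it and disjoint chords outside it, all endpoints being distinct. Give each chord a positive integer weight. For a chord of weight $c$, open the circle at both endpoints and join the loose ends by two strands that follow the chord and cross each other $2c$ times. Choose the crossings so as to obtain an alternating diagram $\D$. Its Seifert circles are the original circle and $2c-1$ bigons for each chord of weight $c$. The crossings inside the circle have one sign, and those outside have the other.

Two chords are {\it interlaced} if their endpoints alternate on the circle. If the interlacement graph is connected, then $\D$ is prime, and hence reduced. Indeed, each Seifert circle meets an edge cut in an even number of edges, so a cut with two edges lies on a single Seifert circle. This is not a bigon, because the two crossings of a bigon are also joined by a path along the other circles. So the cut divides the original circle into two intervals, each containing both ends of every chord that it meets. This disconnects the interlacement graph.

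The Seifert surface of $\D$ is a disk with a band of $c$ full twists for each chord of weight $c$. The inside bands are plumbed to one side of the disk and the outside bands to the other, with opposite twisting. Up to sign and transposition, the Seifert matrix is $\left(\begin{smallmatrix}A&M\\0&-B\end{smallmatrix}\right)$. Here $A$ and $B$ are the diagonal matrices of inside and outside weights, and $M$ is the matrix of intersection numbers, which are $\pm1$ for interlaced chords and $0$ otherwise. Consequently
\begin{equation}\label{eq:alex}
\pm\Delta(t)=\det\begin{pmatrix}(1-t)A&M\\ tM^{\intercal}&(1-t)B\end{pmatrix},
\end{equation}
and $\deg \Delta$ is the number of chords.

\begin{prop}\label{prop:sharp}
Let $n_+$ and $n_-$ be positive even integers and $m=\frac14n_+n_-+2$. There is a prime alternating diagram $\D$ with $n_+$ positive and $n_-$ negative crossings such that $\mdet\D$ is coprime to $m$ and two arcs have the same color in every coloring with parameter $m$, for every modulus.
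\end{prop}

\begin{proof}
Take $r=n_+/2$ parallel chords inside and $r'=n_-/2$ parallel chords outside, all of weight $1$, with each inside chord interlaced with each outside chord. Then $M$ has rank one, so the link has $r+r'-1$ components, and
\[
\pm\Delta(t)=(1-t)^{r+r'-2}\bigl((1-t)^2-rr't\bigr).
\]
At $m=rr'+2$ the last factor equals $1$, so $\mdet\D=(m-1)^{r+r'-2}$. This is the order of the $\Z[1/m]$-module $H$ generated by the arcs, subject to \eqref{eq:rule} and to setting the arc $j$ equal to zero.

Modulo $m-1$, the rule \eqref{eq:rule} just identifies arcs on the same component. So $H$ maps onto $(\Z/(m-1))^{r+r'-2}$, and by comparing orders this map is an isomorphism. Hence arcs on the same component are equal in $H$, and therefore in every coloring. As there are $2(r+r')$ arcs, some component contains two of them.
\end{proof}

\noindent\textbf{Remark:}
The same module shows that coprimality is needed in Theorem~\ref{thm:links}. The knot $6_1$ has $\Delta(-2)=20$, so at $m=-2$ the module $H$ has order $5$. Two of the six arcs then have the same color in every coloring, for every odd modulus.

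\medskip

To disprove $\KH(m)$ for a given $m>0$, we need a knot whose $m$-determinant is a small prime. We will use Montesinos knots whose Alexander polynomials have a zero extremely close to $m$. Alternating Montesinos knots with large real zeros appear in \cite{HM}. The arithmetic input is a variant of Sylvester's greedy algorithm for Egyptian fractions.

Put $\mu=ab\ge2$ and $d=(a-b)^2$, which are coprime. Call a list of positive integers $q_1,\dots,q_r$ {\it admissible} if they are pairwise coprime, coprime to $\mu$, congruent to $-\mu$ modulo $d$, and satisfy $\sum1/q_k<1/\mu$. For such a list, define
\[
Q=\prod_k q_k,\qquad R=Q\Bigl(1-\mu\sum_k\frac1{q_k}\Bigr),\qquad x=\frac{\mu Q}{R}.
\]
Then $R$ is a positive integer with $R\equiv Q \bmod\mu$ and $R\equiv-\mu Q/q_k \bmod q_k$. It follows that $\gcd(\mu Q,dR)=1$.

\begin{lemma}\label{lem:greedy}
For $0<\epsilon\le\frac12$, there are admissible lists with $x$ arbitrarily large and $R\le x^{3\epsilon}$.
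\end{lemma}

\begin{proof}
Suppose that $q\equiv-\mu\bmod d$ is a positive integer coprime to $\mu Q$. Appending $q$ keeps the list admissible if and only if $h=q-x>0$. In that case the new values of $R$ and $x$ are
\[
R'=Rh,\qquad x'=xq/h.
\]
Let $\omega$ count distinct prime factors, and put $W=d\cdot5^{\omega(\mu Q)}$. Our first goal is to achieve $W\le x^\epsilon$ with $x$ as large as we please.

Let $\Pi$ be the set of primes that are congruent to $-\mu$ modulo $d$ and do not divide $\mu$. By the prime number theorem for arithmetic progressions, the reciprocals of these primes have infinite sum, and the least one exceeding $x$ is $x+h$ with $h=o(x)$. Choose $x_0$ so that $h\le x$ for $x\ge x_0$. Starting from the empty list, append the primes of $\Pi$ greater than $x_0$, in order, for as long as the list stays admissible. The first prime refused is at most $x$. So now $x\geq x_0$, and no entry of the list exceeds $x$.

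Next, repeatedly append the least prime $q\in\Pi$ greater than $x$. We have $x'\ge q$, so it remains true that no entry exceeds $x$. Each step multiplies $W$ by $5$ and multiplies $x$ by $q/h$, which is at least $2$ and tends to infinity. Eventually $W\le x^\epsilon$, and this achieves the first goal.

From here on we allow composite entries. Write $\omega=\omega(\mu Q)\ge1$. The interval $(x,x+W]$ contains $5^\omega$ integers congruent to $-\mu$ modulo $d$. By inclusion and exclusion, at least $5^\omega2^{-\omega}-2^\omega>0$ of them are coprime to $\mu Q$. Append one of these, $q$. Then $h\le x^\epsilon$, $q\le2x$, and $x'\ge x^{3/2}$. Since $\omega(q)=o(\log q)$ and $x$ is large, we may assume that $5^{\omega(q)}\le x^{\epsilon/2}$. The new value of $W$ is thus at most $x^{3\epsilon/2}\le (x')^\epsilon$, and the step can be repeated indefinitely. Moreover,
\[
R'\le Rx^\epsilon\le R\,(x'/x)^{2\epsilon}.
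\]
So $R/x^{2\epsilon}$ never increases, while $x\to\infty$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:counter}
Let $m>0$, $m\neq 1$. There are prime alternating knot diagrams, with arbitrarily many crossings, whose $m$-determinant is a prime $p$ that does not divide $ab$ and is smaller than the number of arcs.
\end{prop}

\begin{proof}
Take an admissible list, and define positive integers $c_k$ by $q_k=c_kd-\mu$. Draw one outside chord of weight $1$, and $r+1$ parallel inside chords interlaced with it, of weights $c,c_1,\dots,c_r$. We will choose $c$ below. For $k=1,\dots,r$, add a short outside chord of weight $1$ around one endpoint of the chord of weight $c_k$. The interlacement graph is a tree, so the resulting diagram $\D$ is prime.

For a tree, the determinant \eqref{eq:alex} is a sum over matchings. A matched pair contributes the factor $-t$, and an unmatched chord contributes $1-t$ times its weight. There is exactly one perfect matching, so $\Delta(1)=\pm1$ and $\D$ is a knot diagram. After we set $t=m$ and multiply by $b^{2r+2}$, these factors become $-\mu$ and $b-a$ times the weight. Sorting the matchings by the partner of the first outside chord, we find
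\[
\pm\mdet\D=(cd-\mu)Q-\mu cd\sum_k\frac{Q}{q_k}=cdR-\mu Q.
\]

Linnik's theorem \cite[Chapter 18]{IK} provides absolute constants $K_0,K\ge1$ such that every invertible residue class modulo $q$ contains a prime that is at most $K_0q^K$. Since $\gcd(\mu Q,dR)=1$, there is a prime $p$ with
\[
p\equiv-\mu Q \pmod{dR},\qquad p\equiv1\pmod\mu,\qquad p\le K_0(\mu dR)^K.
\]
Put $c=(p+\mu Q)/(dR)$. Then $\mdet\D=p$ and $c>x/d$. By Lemma~\ref{lem:greedy}, we can choose the list so that $R^K\le x^{1/2}$ and $x$ is arbitrarily large. Then $p\le K_0(\mu d)^Kx^{1/2}<x/d<c$, while $\D$ has more than $2c$ arcs.
\end{proof}

Our last example answers the question about the choice of diagram. All of its crossings are positive, so it also shows that $m=2$ must be excluded from condition (iii).

\begin{prop}\label{prop:flype}
There is an alternating knot with $2$-determinant the prime $953$, and two reduced alternating diagrams of it, such that one has a heterogeneous $(953,2)$-coloring and the other has none.
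\end{prop}

\begin{proof}
Consider the pretzel diagram $P(3,1,5,1,4,1)$, with every over strand running between southwest and northeast. Orient its columns alternately up and down, starting with up. The Alexander polynomial is
\[
3-9t+18t^2-28t^3+36t^4-39t^5+36t^6-28t^7+18t^8-9t^9+3t^{10},
\]
and $\Delta(2)=953$.

A crossing in an upward column takes the pair of colors $(x,y)$ below it to $(2y-x,x)$ above it. In a downward column with one crossing, over arc $x$, and northwest arc $y$, the southeast arc has color $2y-x$. Give the bottoms of the three upward columns the pairs $(0,55)$, $(-275,-260)$, and $(-590,-623)$. Their tops then have the pairs $(330,-110)$, $(55,-425)$, and $(-260,-788)$, and the conditions in the three downward columns hold modulo $953$. The fifteen arcs have colors
\begin{gather*}
110,\ 55,\ 0,\ -110,\ -185,\ -245,\ -260,\ -275,\\
-305,\ -425,\ -524,\ -590,\ -623,\ -656,\ -788,
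\end{gather*}
which are distinct modulo $953$.

Flypes turn this diagram into $P(1,1,1,3,5,4)$, whose columns are again oriented alternately up and down. Among the three single crossings, there is a downward one with an upward one immediately to its right. Let the first have over arc $x$ and northwest arc $y$, and let the second have southeast arc $y'$. The second has over arc $2y-x$ and northwest arc $x$, so $x=2y'-(2y-x)$, and $y'=y$. These two arcs pass over crossings in different columns, so they are distinct arcs with the same color.
\end{proof}

\section{The Proofs of the Theorems}

We now assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
By Lemma~\ref{lem:columns}, $\Delta(m)\ne0$. If no $(N,m)$-coloring distinguishes the arcs $i\ne j$, then all the currents $J_e(-m)$ are integers by Proposition~\ref{prop:integral}. This contradicts Proposition~\ref{prop:negative} in case (i), Proposition~\ref{prop:large} in case (ii), and Proposition~\ref{prop:special} in case (iii).
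\end{proof}

The passage to prime determinants follows \cite{MS}.

\begin{cor}\label{cor:prime}
Let $\D$ be a reduced alternating knot diagram whose $m$-determinant is a prime $p$ not dividing $ab$. If one of {\rm(i)}, {\rm(ii)}, {\rm(iii)} holds, then every non-trivial $(p,m)$-coloring of $\D$ is heterogeneous.
\end{cor}

\begin{proof}
Write $\D$ as a connected sum of prime alternating diagrams. The product of their $m$-determinants is $p$, and each of them satisfies the hypotheses of Theorem~\ref{thm:links}. A coloring modulo $1$ distinguishes no arcs, so each summand has $m$-determinant greater than $1$. Thus there is only one summand, and $\D$ is prime.

The determinant of $C(-m)$ is $p$ times a unit of the principal ideal domain $\Z[1/ab]$. By the Smith normal form, $C(-m)$ has nullity one modulo $p$. So there is a coloring $X$ such that every coloring is a constant plus a multiple of $X$, the multiple being non-zero for a non-trivial coloring. By Theorem~\ref{thm:links}, $X$ distinguishes every pair of arcs, and hence so does every non-trivial coloring.
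\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For $m<0$, the statement $\KH(m)$ is case (i) of Corollary~\ref{cor:prime}. For $m>0$, take the diagrams of Proposition~\ref{prop:counter}. They have non-trivial $(p,m)$-colorings because $C(-m)$ is singular modulo $p$. None of these is heterogeneous, since there are more arcs than colors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~Abchir and S.~Lamsifer, {\it An improvement of the lower bound for the minimum number of link colorings by quandles}, arXiv:2210.06530.

\bibitem{APS} M.~M.~Asaeda, J.~H.~Przytycki, and A.~S.~Sikora, {\it Kauffman--Harary conjecture holds for Montesinos knots}, J. Knot Theory Ramifications {\bf 13} (2004), 467--477.

\bibitem{Asami} S.~Asami, {\it On the Kauffman--Harary conjecture for Alexander quandle colorings}, Rev. Mat. Complut. {\bf 19} (2006), 139--143.

\bibitem{BN} M.~Baker and S.~Norine, {\it Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. {\bf 215} (2007), 766--788.

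\bibitem{BGMMP} R.~P.~Bakshi, H.~Guo, G.~Montoya-Vega, S.~Mukherjee, and J.~H.~Przytycki, {\it The generalized Kauffman--Harary conjecture is true}, Algebr. Geom. Topol. {\bf 25} (2025), 2067--2081.

\bibitem{Cheng} Z.~Cheng, {\it Kauffman--Harary conjecture for alternating virtual knots}, arXiv:1310.4271.

\bibitem{Crowell} R.~H.~Crowell, {\it Genus of alternating link types}, Ann. of Math. {\bf 69} (1959), 258--275.

\bibitem{HK} F.~Harary and L.~H.~Kauffman, {\it Knots and graphs I. Arc graphs and colorings}, Adv. in Appl. Math. {\bf 22} (1999), 312--337.

\bibitem{HM} M.~Hirasawa and K.~Murasugi, {\it Various stabilities of the Alexander polynomials of knots and links}, arXiv:1307.1578.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KL} L.~H.~Kauffman and P.~Lopes, {\it Colorings beyond Fox: the other linear Alexander quandles}, Linear Algebra Appl. {\bf 548} (2018); arXiv:1708.01932.

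\bibitem{Lick} W.~B.~R.~Lickorish, {\it An Introduction to Knot Theory}, Grad. Texts in Math. 175, Springer, 1997.

\bibitem{LTW} X.-S.~Lin, F.~Tian, and Z.~Wang, {\it Burau representation and random walk on string links}, Pacific J. Math. {\bf 182} (1998), 289--302.

\bibitem{MS} T.~W.~Mattman and P.~Solis, {\it A proof of the Kauffman--Harary conjecture}, Algebr. Geom. Topol. {\bf 9} (2009), 2027--2039.

\end{thebibliography}

\end{document}
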